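# The Redundancy of One-Shot Quantization for General Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how closely one use of an entropy-coded vector quantizer can approach the rate-distortion function when the source and the distortion level are arbitrary. For sources in $\mathbb R^d$ under squared error, the worst-case excess rate was known to lie between roughly $\frac12\log d$ and $d/2$ bits. We show that it equals $\log d+O(1)$, and $\frac12\log d+O(1)$ if the components of the source are independent. The upper bounds have explicit constants and hold on all doubling metric spaces, which include compact manifolds and fractal sets. They rest on the fact that every source has a reference measure that attains the Shannon lower bound and is subregular above the resolution of the code. Subregularity then controls the fluctuations of the information density in terms of the dimension alone. Two examples provide the matching lower bounds: the uniform distribution on a cube and a source with a random change point.

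## I. Introduction and Mathematical Setup

The subject of this paper is the rate lost when a single realization of a random vector is compressed. This is how images and other high-dimensional data are coded in practice [1], and their distributions need not have densities or independent components.

Rate-distortion (R-D) theory [2], [3] gives the limit attained by coding many independent realizations jointly. Let $X$ be distributed on a complete separable metric space $\mathcal X$, and let $\rho\colon\mathcal X\times\mathcal X\to[0,\infty)$ be a continuous distortion function with $\rho(x,x)=0$. We assume throughout that $\mathrm E[\rho(X,y^*)]<\infty$ for some $y^*\in\mathcal X$. The R-D function is
$$R(D):=\inf_{Y:\ \mathrm E[\rho(X,Y)]\le D} I(X,Y). \tag{1}$$
A *quantizer* is a measurable map $q\colon\mathcal X\to\mathcal X$ with countable range. The one-shot counterpart of (1) is
$$H(D):=\inf_{q:\ \mathrm E[\rho(X,q(X))]\le D} H(q(X)).$$
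Up to one bit, this is the least expected length of a prefix code for $X$ with distortion at most $D$. We call $H(D)-R(D)\ge0$ the *redundancy*.

For $\mathcal X=\mathbb R^d$ and $\rho(x,y)=\|x-y\|_2^2$, set
$$\Delta_d:=\sup_{X}\ \sup_{D>0}\ \big(H(D)-R(D)\big).$$
Define $\Delta_d^{\rm ind}$ likewise, with $X$ restricted to have independent components. The problem is to determine how these quantities grow with $d$.

The redundancy is well understood in two limits. For a sufficiently regular density and $D\to0$, it approaches the space-filling loss, which is $0.2546$ bit for $d=1$ and $\frac12\log d+O(1)$ in general [4]–[6]. Nonasymptotic versions under smoothness assumptions are given in [7]. For a fixed memoryless source, fixed per-letter distortion, and $d\to\infty$, logarithmic redundancy was established in [8], [9], with remainders that depend on the source and the distortion.

For arbitrary sources, two kinds of bounds are available. Ziv's dithered quantizers [10], in the lattice form of Zamir and Feder [11], lose at most $d/2$ bits plus the space-filling loss of the lattice. Random coding loses at most $\log(1+R(D))+O(1)$. The latter bound goes back to Posner and Rodemich [12] for maximal distortion, and follows in general from the strong functional representation lemma of Li and El Gamal [13]; see also [14], [15]. As $R(D)$ is unbounded, it gives no bound on $\Delta_d$. These results leave
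$$\tfrac12\log d-O(1)\le\Delta_d^{\rm ind}\le\Delta_d\le\tfrac d2\log2+O(\log d),$$
and we are not aware of an earlier proof that $\Delta_d=o(d)$.

Our approach comes from work on converse bounds. For a reference measure $\mu$ with $\mu_X\ll\mu$ and finite generalized entropy $h_\mu(X):=-\mathrm E[\log\frac{\mathrm d\mu_X}{\mathrm d\mu}(X)]$, the Shannon lower bound reads
$$R(D)\ge h_\mu(X)-sD-\log\nu(s),\qquad \nu(s):=\sup_{y}\int e^{-s\rho(x,y)}\,\mathrm d\mu(x), \tag{2}$$
for $s\ge0$. Riegler, Koliander, and Bölcskei [16] made (2) explicit on general sets. Their idea is that a *subregularity* condition, $\mu(\mathcal B(y,\delta))\le c\delta^m$, bounds exponential integrals such as $\nu(s)$ uniformly in $y$. They do not consider one-shot achievability.

*Contributions.* We prove that
$$\Delta_d=\log d+O(1)\qquad\text{and}\qquad\Delta_d^{\rm ind}=\tfrac12\log d+O(1).$$
Thus the space-filling loss is the worst case for independent components, up to an additive constant, and dependence can double it. We first show that the optimal reference measure in (2) is automatically subregular above a certain radius. The integral estimate of [16] then shows that the optimal information density is close to a function of the reproduction alone, and this function can be absorbed into the codeword lengths. The resulting upper bound holds for every power $k\ge1$ of a doubling metric. Our quantizers are obtained by random coding, and we do not determine the best additive constants.

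*Notation.* Logarithms are natural, and rates are in nats unless stated otherwise. We write $\operatorname{dist}$ for the metric and $\mathcal B(y,\delta)$ for the closed ball with center $y$ and radius $\delta$. The distribution of $X$ is $\mu_X$, relative entropy is $\mathrm{KL}$, and the information density of $(X,Y)$ is $\imath:=\log\frac{\mathrm d\mu_{X,Y}}{\mathrm d(\mu_X\otimes\mu_Y)}$. Euler's constant is $\gamma$, and $V_d$ is the volume of the Euclidean unit ball in $\mathbb R^d$. All $O(1)$ terms are bounded by absolute constants.

## II. Subregularity of the Optimal Reference Measure

We impose a condition on the underlying space and derive subregularity from it.

**Definition 1.** A complete metric space is *doubling of dimension* $m\ge1$ if, for every $\delta>0$, every ball of radius $2\delta$ can be covered by at most $2^m$ balls of radius $\delta$.

Balls in such a space are compact. The real line is doubling of dimension $1$. By comparing volumes, $\mathbb R^d$ with any norm is doubling of dimension $d\log_25$. Compact Riemannian manifolds and closed subsets of $\mathbb R^d$ are doubling as well.

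In this section, $\mathcal X$ is doubling of dimension $m$, $\rho=\operatorname{dist}^k$ with $k\ge1$, and $s>0$. We set $r:=(m/s)^{1/k}$ and call $Y$ *$s$-optimal* if it minimizes $I(X,Y)+s\,\mathrm E[\rho(X,Y)]$. Parts i) and ii) of the next lemma are Csiszár's optimality conditions [17], whose proof we include for completeness.

**Lemma 1.** Let $Y$ be $s$-optimal. Set $f(x):=\int e^{-s\rho(x,y)}\,\mathrm d\mu_Y(y)$ and $\mathrm d\mu:=\mathrm d\mu_X/f$. Then

i) $\imath(x,y)=-\log f(x)-s\rho(x,y)$;

ii) $\nu(s)\le1$;

iii) $\mu(\mathcal B(y,\delta))\le(2e\delta/r)^m$ for all $y\in\mathcal X$ and $\delta\ge r$.

*Proof.* Let $L<\infty$ be the minimum attained by $Y$. For a probability measure $Q$, put $f_Q(x):=\int e^{-s\rho(x,y)}\,\mathrm dQ(y)$ and $G_Q(\mathrm dy|x):=e^{-s\rho(x,y)}Q(\mathrm dy)/f_Q(x)$. Every $Y'$ satisfies
$$I(X,Y')+\mathrm{KL}(\mu_{Y'}\|Q)+s\,\mathrm E[\rho(X,Y')]=-\mathrm E[\log f_Q(X)]+\mathrm E\big[\mathrm{KL}(\mu_{Y'|X}\|G_Q(\cdot|X))\big].$$
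Drawing $Y'$ from $G_Q$ shows that $L\le-\mathrm E[\log f_Q(X)]$ for every $Q$. Taking $Y'=Y$ and $Q=\mu_Y$ then forces the last term to vanish. This proves i) and shows that $L=-\mathrm E[\log f(X)]$.

Fix $y$ and let $A:=e^{-s\rho(X,y)}/f(X)$. Let $Q$ be the mixture of $\mu_Y$ and the point mass at $y$ with weights $1-t$ and $t$. The preceding inequality gives $\mathrm E[\log(1+t(A-1))]\le0$. For $t\le1/2$, the quotient $t^{-1}\log(1+t(A-1))$ is at least $-2\log2$, and it increases to $A-1$ as $t\downarrow0$. Monotone convergence yields $\mathrm E[A]\le1$, which is ii).

By ii), every ball of radius $r$ has $\mu$-measure at most $e^{sr^k}=e^m$. For $\delta\ge r$, applying Definition 1 a total of $\lceil\log_2(\delta/r)\rceil$ times covers $\mathcal B(y,\delta)$ by at most $(2\delta/r)^m$ such balls. This proves iii). ∎

Since $h_\mu(X)=L$, this measure attains equality in (2) at $D=\mathrm E[\rho(X,Y)]$. Part iii) is the subregularity condition of [16], restricted to radii $\delta\ge r$. The restriction is necessary because $X$ may have atoms.

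The variance of $\imath(X,Y)$ cannot be bounded in terms of $m$. Subregularity does give such a bound once a suitable function of $Y$ is added.

**Lemma 2.** If $Y$ is $s$-optimal, there is a measurable $b\colon\mathcal X\to\mathbb R$ such that
$$\mathrm E\big[(\imath(X,Y)+b(Y))^2\big]\le27m^2 .$$

*Proof.* Let $w(x,y):=\exp(-m\operatorname{dist}(x,y)/(2r))$. Since $u^k\ge u-1$ for $u\ge0$, we have
$$e^{-s\rho}\le e^mw^2\le e^mw. \tag{3}$$
Lemma 1 iii) and the inequality $\max(1,u)\le4e^{u/4-1}$ give $\mu(\mathcal B(y,ur))\le8^me^{mu/4}$ for all $u\ge0$. Hence, for every $y$,
$$\int w(x,y)\,\mathrm d\mu(x)=\int_0^\infty\frac m2e^{-mu/2}\mu(\mathcal B(y,ur))\,\mathrm du\le2\cdot8^m. \tag{4}$$

Define $g(y):=\mathrm E[w(X,y)]$, $b:=\log g$, $Z:=\imath(X,Y)+b(Y)$, and $K:=2(8e)^m$. The triangle inequality gives $w(x,y)w(x',y)\le w(x',x)$, and therefore $w(x,y)g(y)\le g(x)$. By Lemma 1 i), (3), and (4),
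$$\mathrm E[e^Z]\le e^m\,\mathrm E\!\left[\frac{w(X,Y)g(Y)}{f(X)}\right]\le e^m\int g\,\mathrm d\mu=e^m\iint w(x,x')\,\mathrm d\mu(x)\,\mathrm d\mu_X(x')\le K.$$
For the lower tail, we have
$$\mathrm E[e^{-Z}w(X,Y)]=\iint\frac{w(x,y)}{g(y)}\,\mathrm d\mu_X(x)\,\mathrm d\mu_Y(y)=1$$
and, again by (3) and (4),
$$\mathrm E\!\left[\frac1{w(X,Y)}\right]=\iint\frac{e^{-s\rho(x,y)}}{w(x,y)}\,\mathrm d\mu(x)\,\mathrm d\mu_Y(y)\le K.$$
The Cauchy–Schwarz inequality now gives $\mathrm E[e^{\pm Z/2}]\le\sqrt K$, so $\mathrm E[\cosh(Z/2)]\le\sqrt K$. The function $t\mapsto\cosh(\sqrt t/2)$ is convex. Jensen's inequality and $\cosh u\ge e^u/2$ therefore yield
$$\sqrt{\mathrm E[Z^2]}\le\log(4K)\le m\log(64e)<\sqrt{27}\,m.\qquad∎$$

## III. Upper Bound on the Redundancy

We construct quantizers from the Poisson functional representation [13]. There, the codeword length depends only on the index of the selected point. Here it also depends on the location of that point. Channel simulation cost has been related to the spread of the information density in [18], [19]. In particular, Sriramu and Wagner [18] showed that the logarithmic term disappears asymptotically when the information density depends only on the output. The next lemma is a one-shot bound in that spirit.

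**Lemma 3.** Let $I(X,Y)<\infty$, and suppose that $\imath$ is real-valued with $\int e^{\imath(x,y)}\,\mathrm d\mu_Y(y)=1$ for all $x$. Suppose that $\operatorname{Var}(\imath(X,Y)+b(Y))\le V$ for a measurable function $b$. Then there are a random element $\Pi$, independent of $X$, and quantizers $q_\Pi$ such that $(X,q_\Pi(X))$ has the law of $(X,Y)$ and
$$H(q_\Pi(X)\,|\,\Pi)\le I(X,Y)+\tfrac12\log\!\big(2\pi e(V+\pi^2/6)\big)-\gamma .$$

*Proof.* Let $\Pi=\{(Y_i,T_i)\}_{i\ge1}$ be a Poisson process on $\mathcal X\times(0,\infty)$ with intensity $\mu_Y\otimes\mathrm dt$. Let $J$ minimize $T_ie^{-\imath(X,Y_i)}$, and set $q_\Pi(X):=Y_J$. Given $X=x$, the mapping theorem shows that the points $(Y_i,T_ie^{-\imath(x,Y_i)})$ form a Poisson process with intensity $\mu_{Y|X=x}\otimes\mathrm dt$. Thus $J$ is almost surely well defined, and $(X,Y_J)$ has the law of $(X,Y)$. Moreover, $U:=T_Je^{-\imath(X,Y_J)}$ is standard exponential and independent of $(X,Y_J)$.

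The variable $\log U$ has mean $-\gamma$ and variance $\pi^2/6$. Hence $\mathrm E[\log T_J]=I(X,Y)-\gamma$, and $W:=\log T_J+b(Y_J)$ has variance at most $\sigma^2:=V+\pi^2/6$. Let $\psi$ be the Gaussian density with mean $\mathrm E[W]$ and variance $\sigma^2$, and give the $i$th point the weight
$$p_i:=\frac{\psi(\log T_i+b(Y_i))}{T_i}.$$
By Campbell's formula,
$$\mathrm E\Big[\sum_ip_i\Big]=\iint\psi(\log t+b(y))\,\frac{\mathrm dt}t\,\mathrm d\mu_Y(y)=1 .$$
Every probability vector $(\alpha_i)$ satisfies $-\sum_i\alpha_i\log\alpha_i\le-\sum_i\alpha_i\log p_i+\sum_ip_i-1$. Apply this to the law of $J$ given $\Pi$ and average to obtain
$$H(J|\Pi)\le\mathrm E[\log T_J]-\mathrm E[\log\psi(W)]\le I(X,Y)-\gamma+\tfrac12\log(2\pi e\sigma^2).$$
Finally, $H(q_\Pi(X)|\Pi)\le H(J|\Pi)$. ∎

Standard convexity arguments remove the randomness at a cost of two bits, even if $X$ has atoms.

**Lemma 4.** Let $\Pi$ be independent of $X$, and suppose that $H(q_\Pi(X)|\Pi)\le h<\infty$ and $\mathrm E[\rho(X,q_\Pi(X))]\le D$. Then there is a quantizer $q$ with $H(q(X))\le h+\log4$ and $\mathrm E[\rho(X,q(X))]\le D$.

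*Proof.* The entropy and the distortion of $q_\Pi$ form an integrable random point in $\mathbb R^2$. Its mean lies in the convex hull of its values, and hence in a triangle spanned by three of them. Decrease the entropy coordinate until an edge is reached. This gives quantizers $q_0,q_1$ and $\theta\in[0,1]$ whose average entropy and distortion, with weights $1-\theta$ and $\theta$, are at most $h$ and $D$.

Put $\ell_i(x):=-\log\mathrm P[q_i(X)=q_i(x)]$ and $\rho_i(x):=\rho(x,q_i(x))$. Consider the functions $\chi\in L^\infty(\mu_X)$ with $0\le\chi\le1$ and
$$\int(\chi-\theta)(\ell_1-\ell_0)\,\mathrm d\mu_X=\int(\chi-\theta)(\rho_1-\rho_0)\,\mathrm d\mu_X=0 .$$
They form a nonempty, convex, weak-* compact set, which has an extreme point $\chi$.

The set $\{0<\chi<1\}$ cannot contain three disjoint sets of positive measure. Otherwise we could shrink them so that $\chi$ stays away from $0$ and $1$ on each. A small nonzero combination of their indicators could then be both added to and subtracted from $\chi$ without violating the two constraints. So, up to a null set, $\{0<\chi<1\}$ consists of at most two points.

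Set $q(x):=x$ at these points and $q:=q_i$ on $\{\chi=i\}$. The distortion is at most $\int((1-\chi)\rho_0+\chi\rho_1)\,\mathrm d\mu_X\le D$. To describe $q(X)$, specify which of the at most four cases occurs and then, on $\{\chi=i\}$, use length $\ell_i$. These lengths satisfy Kraft's inequality, so
$$H(q(X))\le\log4+\int((1-\chi)\ell_0+\chi\ell_1)\,\mathrm d\mu_X\le h+\log4.\qquad∎$$

We state the upper bound for a source made of independent blocks. The case $n=1$ covers arbitrary sources.

**Theorem 1.** Let $X=(X_1,\dots,X_n)$, where the $X_j$ are independent and $X_j$ is distributed on a doubling space $\mathcal X_j$ of dimension $m_j$. Let $\rho(x,y)=\sum_j\operatorname{dist}(x_j,y_j)^k$ with $k\ge1$, and suppose that $\mathrm E[\rho(X,y^*)]<\infty$ for some $y^*$. Then
$$H(D)\le R(D)+\frac12\log\Big(\sum_{j=1}^nm_j^2\Big)+4\qquad\text{for all }D>0 .$$

*Proof.* Quantizing a large compact set finely and mapping its complement to $y^*$ shows that $R$ is finite on $(0,\infty)$. It is also convex, nonincreasing, and eventually zero.

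Fix $D>0$. Since balls are compact, the joint laws admissible in (1) form a tight family. Mutual information and expected distortion are weakly lower semicontinuous, so some $Y$ attains $R(D)$. If $R(D)=0$, then $Y$ is independent of $X$. A constant quantizer then has distortion at most $D$, and $H(D)=0$.

If $R(D)>0$, then $R$ has a supporting line at $D$ with slope $-s<0$, and $Y$ minimizes $I(X,Y)+s\,\mathrm E[\rho(X,Y)]$. Independence of the $X_j$ gives $I(X,Y)\ge\sum_jI(X_j,Y_j)$. We may therefore replace the law of $(X,Y)$ by the product of the laws of the pairs $(X_j,Y_j)$. Each $Y_j$ is then $s$-optimal for $X_j$, because improving one pair would improve the product.

Let $\imath_j$ and $b_j$ be given by Lemmas 1 and 2, and put $b(y):=\sum_jb_j(y_j)$ and $M:=\sum_jm_j^2\ge1$. Since $\imath=\sum_j\imath_j$ and the pairs are independent,
$$\operatorname{Var}(\imath(X,Y)+b(Y))\le27M .$$
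As $27M+\pi^2/6\le29M$, Lemmas 3 and 4 yield
$$H(D)-R(D)\le\tfrac12\log M+\tfrac12\log(58\pi e)-\gamma+\log4<\tfrac12\log M+3.92.\qquad∎$$

Taking first $n=1$ and $m_1=d\log_25$, and then $n=d$ and $m_j=1$, gives the following.

**Corollary 1.** Let $X$ be distributed on $\mathbb R^d$ with finite $k$th moment, where $k\ge1$, and let $D>0$.

i) If $\rho(x,y)=\|x-y\|^k$ for any norm, then $H(D)\le R(D)+\log d+5$.

ii) If $X$ has independent components and $\rho(x,y)=\sum_j|x_j-y_j|^k$, then $H(D)\le R(D)+\frac12\log d+4$.

Part ii) gives a rate of convergence in the lossy source coding theorem that is uniform over all such memoryless sources and all distortion levels. The excess rate in part i) is below $d/2$ bits for all $d\ge24$. In small dimensions, the bounds of [10], [11] remain better.

Since the constant in Theorem 1 does not depend on $k$, we can also compare the two classical notions of $\varepsilon$-entropy. The next result replaces the logarithm of the rate in the bound of [12] by the logarithm of the dimension.

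**Corollary 2.** Let $X$ have bounded support in a doubling space of dimension $m$, and let $\varepsilon>0$. Let $I_\varepsilon$ be the infimum of $I(X,Y)$ subject to $\operatorname{dist}(X,Y)\le\varepsilon$ almost surely. Then some quantizer $q$ satisfies $\operatorname{dist}(X,q(X))\le\varepsilon$ almost surely and $H(q(X))\le I_\varepsilon+\log m+4$.

*Proof.* Put $h:=I_\varepsilon+\log m+4$. For each integer $k\ge1$, the proof of Theorem 1 gives $q_k$ with $H(q_k(X))\le h$ and $\mathrm E[\operatorname{dist}(X,q_k(X))^k]\le\varepsilon^k$. The laws of $(X,q_k(X))$ are tight. Let $(X,Y)$ be a subsequential weak limit.

Markov's inequality shows that $\operatorname{dist}(X,Y)\le\varepsilon$ almost surely. Lower semicontinuity gives $I(Y,Y)\le h$, so $Y$ is discrete with $H(Y)\le h$. Let $q(x)$ be the most probable value of $Y$ in $\mathcal B(x,\varepsilon)$, with ties broken by a fixed enumeration. Then $H(q(X))\le-\mathrm E[\log\mu_Y(\{q(X)\})]\le H(Y)$. ∎

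## IV. Examples

We now show that, under squared error, both parts of Corollary 1 are sharp up to additive constants. The tool is a variant of (2) that applies only to quantizers. It extends the sphere bound of high-resolution theory [5], [6] and is related to the tilted-information converses of [20].

**Lemma 5.** Let $\Lambda(X)$ be integrable and let $s,\eta>0$. Suppose that
$$\mathrm P[\Lambda(X)-s\rho(X,y)>t]\le\eta e^{-t}\qquad\text{for all }y\in\mathcal X,\ t\in\mathbb R. \tag{5}$$
Then $H(D)\ge\mathrm E[\Lambda(X)]-sD-\log\eta-1$ for all $D>0$.

*Proof.* Consider a quantizer cell $\mathcal C$ with probability $p>0$ and reproduction $y$. By (5),
$$\mathrm P[\Lambda(X)-s\rho(X,y)>\log(\eta/p)+u\mid X\in\mathcal C]\le e^{-u}\qquad\text{for }u\ge0 .$$
Hence $\mathrm E[\Lambda(X)-s\rho(X,y)\mid X\in\mathcal C]\le\log(\eta/p)+1$. Averaging over the cells completes the proof. ∎

For $\Lambda=-\log(\mathrm d\mu_X/\mathrm d\mu)$, Markov's inequality gives (5) with $\eta=\nu(s)$. In both examples, (5) holds with a much smaller $\eta$.

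**Example 1** (Uniform distribution on the cube). Let $X$ be uniform on $[0,1]^d$ and let $\rho(x,y)=\|x-y\|_2^2$ on $\mathbb R^d$. The measure $\mu_X$ is subregular, with $\mu_X(\mathcal B(y,\delta))\le V_d\delta^d$. Take $\Lambda=0$ and $s=d/(2D)$. For $u>0$,
$$\mathrm P[s\|X-y\|_2^2<u]\le V_d(u/s)^{d/2}\le V_d(D/e)^{d/2}e^u .$$
Lemma 5 therefore gives $H(D)\ge-\log(V_dD^{d/2})-1$.

The classical Shannon lower bound is asymptotically tight for sources with finite differential entropy and finite second moment [21]. Thus $R(D)=-\frac d2\log(2\pi eD/d)+o(1)$ as $D\to0$. Using $V_d=\pi^{d/2}/\Gamma(d/2+1)$ and Stirling's inequality, we recover the known bound
$$\Delta_d^{\rm ind}\ge\log\Gamma\Big(\frac d2+1\Big)-\frac d2\log\frac d{2e}-1\ge\frac12\log(\pi d)-1. \tag{6}$$

The second example requires the nonuniform Berry–Esseen inequality.

**Lemma 6** ([22]; see also [23]). Let $\xi_1,\dots,\xi_n$ be independent and centered, with finite third moments and $\sigma^2:=\sum_i\mathrm E[\xi_i^2]>0$. Let $\Phi$ be the standard normal distribution function. For an absolute constant $C_0$ and all $z\in\mathbb R$,
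$$\Big|\mathrm P\Big[\sum_i\xi_i\le z\sigma\Big]-\Phi(z)\Big|\le\frac{C_0\sum_i\mathrm E[|\xi_i|^3]}{\sigma^3(1+|z|)^3}.$$

We will use two scalar sources that have the same optimal reproduction distribution but different rates. Switching between them at a random time spreads the information density over a range of order $d$. The additional $\frac12\log d$ resembles the cost of an unknown parameter in universal coding [24], although here the source distribution is known.

**Example 2** (A source with a random change point). Let $\rho(x,y)=\|x-y\|_2^2$ and $s=1/2$.

*The scalar sources.* For $N\in\{1,2\}$, let $a_N>0$ solve $Na_N\tanh a_N=1$. Direct evaluation gives $1.19<a_1<1.21$ and $0.77<a_2<0.78$. Let $\pi_N$ be the law of $a_N$ times a sum of $N$ independent uniform signs, and define the probability measure
$$P_N(\mathrm dx):=\frac{\cosh x}{\cosh^Na_N}\,\pi_N(\mathrm dx).$$
Put $f(x):=\frac12\big(e^{-(x-1)^2/2}+e^{-(x+1)^2/2}\big)$ and
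$$\jmath(x,y):=-\log f(x)-\tfrac12(x-y)^2=xy-\log\cosh x+\tfrac12(1-y^2).$$
Then
$$\nu_N(y):=\int e^{\jmath(x,y)}P_N(\mathrm dx)=e^{(1-y^2)/2}\,\frac{\cosh^N(a_Ny)}{\cosh^Na_N}.$$
This function is even and has logarithmic derivative $Na_N\tanh(a_Ny)-y$. Since $\tanh(a_Ny)/y$ is strictly decreasing for $y>0$, the function $\nu_N$ increases strictly on $[0,1]$ and decreases strictly on $[1,\infty)$. Its maximum is $\nu_N(\pm1)=1$.

Define the tilted law $P_{N,y}:=e^{\jmath(\cdot,y)}P_N/\nu_N(y)$, and let $M_N(y)$ be the mean of $\jmath(\cdot,y)$ under it. This mean and the corresponding variance are even and continuous in $y$. The law $P_{N,1}$ has mean $Na_N\tanh a_N=1$. With $c:=\cosh(2a_2)>2.439$, it follows that
$$M_1(1)=1-\log\cosh a_1>0.39,\qquad M_2(1)=1-\frac{c\log c}{1+c}<0.37 .$$
Both variances are positive at $y=1$, because $x-\log\cosh x$ is strictly increasing.

Call $y$ *good* if $\big||y|-1\big|\le\epsilon$, and *bad* otherwise. For a sufficiently small fixed $\epsilon>0$, there are absolute constants $v>0$, $B<\infty$, and $\beta<1$ such that, for $N=1,2$:

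a) If $y$ is good, then $M_1(y)-M_2(y)\ge0.01$. Moreover, under $P_{N,y}$, the function $\jmath(\cdot,y)$ is bounded in absolute value by $B$ and has variance at least $v$.

b) If $y$ is bad, then $\nu_N(y)\le\beta$.

*The vector source.* For $\tau\in\{1,\dots,d\}$, let $N(i,\tau):=1$ if $i\le\tau$ and $N(i,\tau):=2$ otherwise. Let $X$ have the law
$$\mu_X:=\frac1d\sum_{\tau=1}^d\ \bigotimes_{i=1}^dP_{N(i,\tau)},$$
and set $\Lambda(x):=-\sum_i\log f(x_i)$.

Given $X$, draw $Y_1,\dots,Y_d\in\{-1,1\}$ independently with $\mathrm P[Y_i=y\mid X]=\frac12e^{\jmath(X_i,y)}$. Let $D:=\mathrm E[\|X-Y\|_2^2]>0$. Mutual information is at most the average relative entropy of $\mu_{Y|X}$ with respect to the uniform distribution on $\{-1,1\}^d$, so
$$R(D)\le I(X,Y)\le\sum_i\mathrm E[\jmath(X_i,Y_i)]=\mathrm E[\Lambda(X)]-D/2. \tag{7}$$

*The tail bound.* Fix an arbitrary $y\in\mathbb R^d$. Let $S_\tau$ be the sum of the variables $\jmath(\tilde X_i,y_i)$, where the $\tilde X_i\sim P_{N(i,\tau),y_i}$ are independent. Put $\omega_\tau:=\prod_i\nu_{N(i,\tau)}(y_i)$. We claim that, for an absolute constant $C_1$,
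$$\sum_{\tau=1}^d\omega_\tau\,\mathrm P[u<S_\tau\le u+1]\le C_1\qquad\text{for all }u\in\mathbb R. \tag{8}$$

Let $\kappa$ be the number of bad coordinates of $y$. By b), $\omega_\tau\le\beta^\kappa$. If $\kappa>d/2$, the sum in (8) is at most $d\beta^{d/2}$, which is bounded. We may thus assume that $\kappa\le d/2$.

Write $S_\tau=S_\tau^{\rm g}+S_\tau^{\rm b}$, where the two independent terms collect the good and the bad coordinates, and let $e_\tau:=\mathrm E[S_\tau^{\rm g}]$. By a), the variance $\sigma_\tau^2$ of $S_\tau^{\rm g}$ lies in $[vd/2,B^2d]$. The centered absolute third moments of its summands add up to at most $2B\sigma_\tau^2$. Apply Lemma 6 at both endpoints of $(u,u+1]$ and bound the Gaussian density between them. This gives
$$\mathrm P[u<S_\tau^{\rm g}\le u+1]\le\frac{C_2}{\sqrt d}\Big(1+\frac{|u-e_\tau|}{\sqrt d}\Big)^{-3} \tag{9}$$
with an absolute constant $C_2$.

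Partition the range of $\tau$ into at most $\kappa+1$ intervals on which the number of bad coordinates among $y_1,\dots,y_\tau$ is constant. On each interval, the law of $S_\tau^{\rm b}$ does not depend on $\tau$. Each step within an interval switches one good coordinate from $N=2$ to $N=1$, and so increases $e_\tau$ by at least $0.01$. The sum of (9) over one interval is therefore at most
$$\frac{C_2}{\sqrt d}\Big(2+100\int_{\mathbb R}\big(1+|t|/\sqrt d\big)^{-3}\mathrm dt\Big)\le102\,C_2 .$$
This bound is uniform in $u$, so it persists after convolution with the common law of $S_\tau^{\rm b}$. Hence the sum in (8) is at most $102\,C_2(\kappa+1)\beta^\kappa$, which is bounded in $\kappa$. This proves (8).

Undoing the tilt and splitting $(t,\infty)$ into unit intervals, we obtain
$$\mathrm P\big[\Lambda(X)-\tfrac12\|X-y\|_2^2>t\big]=\frac1d\sum_{\tau=1}^d\omega_\tau\,\mathrm E\big[e^{-S_\tau}\mathbf 1\{S_\tau>t\}\big]\le\frac{C_1}d\sum_{l\ge0}e^{-t-l}\le\frac{2C_1}d\,e^{-t}.$$
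Thus (5) holds with $\eta=2C_1/d$. Lemma 5 and (7) yield
$$H(D)-R(D)\ge\log d-\log(2eC_1). \tag{10}$$

Combining (6) and (10) with Corollary 1 solves the problem posed in Section I.

**Theorem 2.** There is an absolute constant $C$ such that, for every $d\ge1$,
$$\log d-C\le\Delta_d\le\log d+5$$
and
$$\tfrac12\log(\pi d)-1\le\Delta_d^{\rm ind}\le\tfrac12\log d+4 .$$
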